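\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1:}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title[AC spectrum for decaying random matrix potentials]
{An elementary proof of AC spectrum for Schr\"odinger operators with
decaying random matrix potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Schr\"odinger operators on $\Z$ whose potential is a constant matrix
plus independent, centered random matrices with summable variances. Froese,
Hasler, and Spitzer showed that almost surely the absolutely continuous (ac)
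spectrum fills all bands of the free operator, and that there is no singular
spectrum in the interior of the intersection of the bands. We give a short
proof of both statements. They follow from a moment bound and a single
resolvent inequality, which is obtained by cutting off a solution at a real
energy.
\end{abstract}

\maketitle

\section{Model and Main Results}

The subject of this paper is the absolutely continuous (ac) spectrum of
Schr\"odinger operators with a decaying random potential on a strip. Our aim is
a simple proof of the two main theorems of Froese, Hasler, and
Spitzer~\cite{FHS}, and we work in their setting of matrix-valued potentials.

We begin with notation. Inner products are antilinear in the first argument.
The Euclidean norm on $\C^m$ is written $|\cdot|$, while $\|\cdot\|$ stands for
$\ell^2$-norms and operator norms. The symbols $\sigma$ and $\sigma_{\rm ac}$
refer to the spectrum and the ac spectrum, and $\E$ to the expectation.

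Fix a real symmetric $m\times m$ matrix $D$. Let $q=(q_n)_{n\in\Z}$ be
independent random real symmetric $m\times m$ matrices such that, for all $n$,
(i) $\E[q_n]=0$ and (ii) $\|q_n\|\le K$ with a fixed constant $K$. The operator
$H:=\Delta+D+q$ acts on $\ell^2(\Z;\C^m)$ by
\begin{equation}\label{eq:H}
(H\psi)(n):=-\psi(n-1)-\psi(n+1)+(D+q_n)\,\psi(n)\,,\quad n\in\Z\,.
\end{equation}
We use the same formula for sequences $\psi$ that are not square summable. Each
eigenvalue $d$ of $D$ contributes a band $[d-2,d+2]$ to the spectrum of
$H_0:=\Delta+D$. We call the points $d\pm2$ thresholds. The union and the
intersection of the bands are
\[
\sigma(H_0)=\bigcup_{d\in\sigma(D)}[d-2,d+2]\,,\qquad
I_D:=\bigcap_{d\in\sigma(D)}[d-2,d+2]\,.
\]

\begin{theorem}[Froese--Hasler--Spitzer]\label{thm:pure}
If $\sum_n\E[\|q_n\|^2]<\infty$, then with probability one
$I_D\subseteq\sigma_{\rm ac}(H)$ and $H$ has purely ac spectrum in the interior
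of $I_D$.
\end{theorem}

\begin{theorem}[Froese--Hasler--Spitzer]\label{thm:all}
If $\sum_n\E[\|q_n\|^2]<\infty$, then with probability one
$\sigma(H_0)\subseteq\sigma_{\rm ac}(H)$.
\end{theorem}

\medskip\noindent
{\bf Remarks:} The case $m=1$ goes back to Delyon, Simon, and
Souillard~\cite{DSS}. Kiselev, Last, and Simon~\cite[Theorem 8.1]{KLS} derived
it from a fourth moment bound on transfer matrices and a criterion of Last and
Simon~\cite[Theorem 1.3]{LS}, which rests on Carmona's spectral averaging
formula. In~\cite{FHS}, Theorem~\ref{thm:pure} is proved by iterating Green's
functions in the Siegel half space. Theorem~\ref{thm:all} is then deduced from
a theorem of Denisov~\cite{D} on block operators, which is proved there using
graph subspaces~\cite{AMM}, almost analytic functional calculus, and trace
class scattering theory. Sadel~\cite{Sa} extended the spectral averaging
formula to general graphs and so obtained a transfer matrix proof of
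Theorem~\ref{thm:pure}; see also the recent paper~\cite{BST}. Gonz\'alez and
Sadel~\cite{GS} treated all bands by combining that formula with an analysis of
Schur complements of transfer matrix products. They prove in addition that,
away from the thresholds, the singular spectrum consists of isolated
eigenvalues only. We do not recover this additional statement.

\medskip\noindent
{\bf Example.} Let $-D$ be the adjacency matrix of a path with $m$ vertices and
let the $q_n$ be diagonal. Then $H$ is a Schr\"odinger operator on the strip
$\Z\times\{1,\ldots,m\}$. With $c:=2\cos(\pi/(m+1))$, the theorems give ac
spectrum on all of $[-2-c,2+c]$ and no singular spectrum in $(-2+c,2-c)$.

\medskip\noindent
{\bf Remarks:} In the proof below, the spectral averaging formula, the block
operator theory, and the Schur complements are all replaced by
Lemma~\ref{lem:cutoff}, which is one application of the Cauchy--Schwarz
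inequality. For a solution that carries no current the lemma bounds a spectral
density from above, and this gives Theorem~\ref{thm:pure}. For an approximate
solution with non-zero current it bounds a spectral density from below, and
this gives Theorem~\ref{thm:all}.

Several ideas are borrowed. Lemma~\ref{lem:moment} is the fourth moment
argument of~\cite{KLS}, written with a quadratic form in place of Pr\"ufer
variables; matrix versions appear in~\cite{Sa,GS}. Estimating the resolvent by
truncated norms of solutions is the theme of subordinacy theory, see
Simon~\cite{Si}, Jitomirskaya and Last~\cite{JL}, and, for block Jacobi
matrices, Moszy\'nski and \'Swiderski~\cite{MS}. Our lower bound is closest in
spirit to the work of Kiselev and Last~\cite{KL}, where one slowly growing
solution bounds a spectral measure from below. The passage from an averaged
$L^2$-bound to pure ac spectrum follows Klein~\cite[Theorem 4.1]{K}. Finally,
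the observation that bands not containing the energy matter only at second
order in $q$ also underlies~\cite{AMM,D}.

\section{Proofs of Theorems \ref{thm:pure} and \ref{thm:all}}

Let $e_1,\ldots,e_m$ be the standard basis of $\C^m$. Let $\delta_{n,j}$ be the
sequence that equals $e_j$ at $n$ and vanishes elsewhere, and let $\mu_{n,j}$
be its spectral measure for $H$. For a finite positive measure $\mu$ on $\R$ we
put $F_\mu(z):=\int(t-z)^{-1}d\mu(t)$. We need two textbook properties of the
Poisson integral, see e.g.~\cite[Chapter 3]{T}. As $N\to\infty$,
\begin{align}
\int\varphi(\lambda)\,\im F_\mu(\lambda+i/N)\,d\lambda
&\to\pi\int\varphi\,d\mu
&&\text{for all }\varphi\in C_c(\R)\,,\label{eq:weak}\\
\im F_\mu(\lambda+i/N)&\to\pi\,\frac{d\mu_{\rm ac}}{d\lambda}(\lambda)
&&\text{for Lebesgue a.e.\ }\lambda\,.\label{eq:ae}
\end{align}

Our first lemma is deterministic. For $N\in\N$ and $\psi:\Z\to\C^m$ define
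\[
\chi_N(n):=\max\{0,\,1-|n|/N\}\,,\qquad
M_N(\psi):=\frac1N\sum_{|n|\le N}|\psi(n)|^2\,.
\]

\begin{lemma}\label{lem:cutoff}
Let $\lambda\in\R$, let $\psi:\Z\to\C^m$ be any sequence, and set
\[
f:=(H-\lambda)\psi\,,\qquad G:=(H-\lambda-i/N)^{-1}\,,\qquad
a_N:=\im\ip{\chi_Nf}{G\chi_Nf}\,.
\]
Then
\begin{equation}\label{eq:key}
\big|\,a_N-\im\ip{\chi_Nf}{\chi_N\psi}\,\big|\le3\sqrt{a_N\,M_N(\psi)}\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $\chi=\chi_N$. By \eqref{eq:H} we have
$(H-\lambda-i/N)\chi\psi=\chi f+r$, where
\[
r(n)=[\chi(n)-\chi(n+1)]\,\psi(n+1)+[\chi(n)-\chi(n-1)]\,\psi(n-1)
-\tfrac iN\,\chi(n)\psi(n)\,.
\]
The three coefficients have modulus at most $1/N$, and only values of $\psi$ in
$[-N,N]$ contribute. Hence $\|r\|\le3\sqrt{M_N(\psi)/N}$. Since
$\chi\psi=G\chi f+Gr$,
\[
\ip{\chi f}{\chi\psi}-\ip{\chi f}{G\chi f}=\ip{G^*\chi f}{r}\,.
\]
The resolvent identity gives
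\begin{equation}\label{eq:ward}
\|G^*\phi\|^2=\|G\phi\|^2=N\im\ip{\phi}{G\phi}\,,\quad\phi\in\ell^2(\Z;\C^m)\,,
\end{equation}
so that $\|G^*\chi f\|=\sqrt{Na_N}$. Now take imaginary parts and use the
Cauchy--Schwarz inequality.
\end{proof}

From now on we assume $\sum_n\E[\|q_n\|^2]<\infty$, and $J\subset\sigma(H_0)$
denotes a compact interval of positive length that contains no threshold. Let
$P$ be the spectral projection of $D$ for those eigenvalues whose bands contain
$J$, and let $\overline P:=1-P$. Then $P\ne0$, and $P=1$ if $J\subset I_D$.
There is a $\kappa>0$ such that
\[
A:=(D-\lambda)P\quad\text{satisfies}\quad\|A\|\le2-2\kappa
\quad\text{for all }\lambda\in J\,.
\]
Given non-random vectors $u(0),u(1)\in\ran P$, we define a sequence
$u:\Z\to\ran P$, depending on $\lambda$ and $q$, by $u(n):=0$ for $n<0$ and
\begin{equation}\label{eq:u}
u(n+1):=(A+Pq_n)\,u(n)-u(n-1)\,,\quad n\ge1\,.
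\end{equation}
Note that $u(n)$ is a polynomial in $\lambda$ and the entries of
$q_1,\ldots,q_{n-1}$. In particular, the pair $(u(n-1),u(n))$ is independent of
$q_n$.

\begin{lemma}\label{lem:moment}
$\displaystyle\sup_{\lambda\in J}\,\sup_{n\in\Z}\,\E[|u(n)|^4]<\infty$.
\end{lemma}

\begin{proof}
For $n\ge1$ let
\[
Q_n:=|u(n)|^2+|u(n-1)|^2-\re\ip{u(n-1)}{Au(n)}
\ge\kappa\,\big(|u(n)|^2+|u(n-1)|^2\big)\,.
\]
With $h_n:=Pq_nu(n)$ and $X_n:=\re\ip{h_n}{Au(n)-2u(n-1)}$, the recursion
\eqref{eq:u} gives
\begin{align*}
Q_{n+1}&=|u(n)|^2+\re\ip{u(n+1)-Au(n)}{u(n+1)}\\
&=|u(n)|^2+\re\ip{h_n-u(n-1)}{h_n-u(n-1)+Au(n)}\\
&=Q_n+X_n+|h_n|^2\,.
\end{align*}
Here $|X_n|\le3\kappa^{-1}\|q_n\|\,Q_n$ and
$|h_n|^2\le\kappa^{-1}\|q_n\|^2Q_n$. Squaring and using (ii), we get
\begin{equation}\label{eq:square}
Q_{n+1}^2\le(1+C\|q_n\|^2)\,Q_n^2+2\,Q_nX_n\,,
\end{equation}
where $C$ depends only on $\kappa$ and $K$. The last term is linear in $q_n$,
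with coefficients independent of $q_n$, so it has mean zero by (i). Thus
$\E[Q_{n+1}^2]\le(1+C\,\E[\|q_n\|^2])\,\E[Q_n^2]$, and therefore
\[
\kappa^2\,\E[|u(n)|^4]\le\E[Q_n^2]
\le Q_1^2\,\exp\Big(C\sum_k\E[\|q_k\|^2]\Big)\,.
\]
Since $Q_1\le2\,(|u(0)|^2+|u(1)|^2)$, this bound is uniform in $\lambda\in J$.
\end{proof}

\medskip\noindent
{\it Proof of Theorem \ref{thm:pure}.}
The inclusion $I_D\subseteq\sigma_{\rm ac}(H)$ is contained in
Theorem~\ref{thm:all}, which is proved independently below. It remains to
exclude singular spectrum. Let $J$ lie in the interior of $I_D$, so that $P=1$.
Fix $j$ and put $\mu:=\mu_{0,j}$.

\step{1}
$\displaystyle\sup_N\,\E\int_J\big[\im F_\mu(\lambda+i/N)\big]^2\,d\lambda
<\infty$.

\medskip
Choose $u(0)=0$ and $u(1)=-e_j$. Then $(H-\lambda)u=\delta_{0,j}$. In
Lemma~\ref{lem:cutoff} with $\psi=u$ we thus have $a_N=\im F_\mu(\lambda+i/N)$
and $\ip{\chi_Nf}{\chi_N\psi}=0$. It follows that $a_N\le9M_N(u)$, and hence
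\[
a_N^2\le\frac{81}{N}\sum_{n=1}^N|u(n)|^4\,.
\]
Now apply Lemma~\ref{lem:moment}.

\step{2} With probability one, $\mu$ is ac on the interior of $J$.

\medskip
By Step 1 and Fatou's lemma,
$L:=\liminf_N\|\im F_\mu(\cdot+i/N)\|_{L^2(J)}$ is almost surely finite. By
\eqref{eq:weak}, $\pi\,|\int\varphi\,d\mu|\le L\,\|\varphi\|_{L^2(J)}$ for every
$\varphi\in C_c(\R)$ supported in $J$. So $\mu$ has an $L^2$ density on the
interior of $J$.

\medskip
The hypotheses on $q$ are preserved under translations, so Step 2 applies to
every $\mu_{n,j}$. The vectors $\delta_{n,j}$ form a countable orthonormal
basis, and the interiors of countably many intervals $J$ cover the interior of
$I_D$. This proves the theorem.\qed

\bigskip
If $P\ne1$, then $u$ fails to solve the eigenvalue equation because of the term
$\overline Pqu$. We will see that a single correction of $u$ is enough.

\medskip\noindent
{\it Proof of Theorem \ref{thm:all}.}
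Countably many intervals $J$ cover $\sigma(H_0)$ up to the thresholds, and
$\sigma_{\rm ac}(H)$ is closed. It is therefore enough to show, for a fixed
$J$, that $J\subseteq\sigma_{\rm ac}(H)$ almost surely. Pick a unit vector
$v\in\ran P$ and choose $u(0)=v$ and $u(1)=iv$.

\step{1} With probability one, $\sum_n\|q_n\|^2<\infty$ and, for a.e.\
$\lambda\in J$,
\begin{equation}\label{eq:good}
qu\in\ell^2(\Z;\C^m)\qquad\text{and}\qquad
\liminf_{N\to\infty}M_N(u)<\infty\,.
\end{equation}

The first statement holds because the sum has finite mean. By
Lemma~\ref{lem:moment} there is a $C$ with $\E[|u(n)|^2]\le C$ for all $n$ and
all $\lambda\in J$. Independence of $u(n)$ and $q_n$ gives
$\E[\|qu\|^2]\le C\sum_n\E[\|q_n\|^2]$, and Fatou's lemma gives
$\E[\liminf_NM_N(u)]\le C$. So \eqref{eq:good} holds almost surely for each
$\lambda\in J$, and Fubini's theorem completes the step.

\medskip
For the rest of the proof we fix a potential $q$ with the properties in Step 1.
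We put $b_n:=\|q_n\|+2^{-|n|}$ and
\[
\mu:=\sum_{n,j}b_n^2\,\mu_{n,j}\,.
\]
This is a finite measure, and it does not depend on $\lambda$.

\step{2} Let $\lambda\in J$ satisfy \eqref{eq:good}. Then there is a sequence
$\psi$ such that, with $f:=(H-\lambda)\psi$,
\begin{itemize}
\item[(a)] $\liminf_NM_N(\psi)<\infty$,
\item[(b)] $f(n)=b_n\,g(n)$ for some $g\in\ell^2(\Z;\C^m)$,
\item[(c)] $\lim_N\im\ip{\chi_Nf}{\chi_N\psi}=1$.
\end{itemize}

\medskip
The bands belonging to $\overline P$ do not meet $J$, so $H_0-\lambda$ has a
bounded inverse on $\ell^2(\Z;\ran\overline P)$. Let $w$ be the element of this
space with
\[
(H_0-\lambda)\,w=-\overline Pqu\,,
\]
and set $\psi:=u+w$. Since $w$ is square summable, (a) follows from
\eqref{eq:good}. By \eqref{eq:u}, the sequence $s:=(H_0-\lambda+Pq)u$ takes
values in $\ran P$ and vanishes outside $\{-1,0\}$. We have
\[
f=(s+\overline Pqu)+(-\overline Pqu+qw)=s+qw\,,
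\]
and this implies (b). Since $s(n)$ is orthogonal to $w(n)$,
\[
\ip{f(n)}{\psi(n)}=\ip{s(n)}{u(n)}+\ip{w(n)}{q_nu(n)}+\ip{w(n)}{q_nw(n)}\,.
\]
Each term on the right is absolutely summable, because $w$ and $qu$ are square
summable. By dominated convergence,
\[
\lim_{N\to\infty}\ip{\chi_Nf}{\chi_N\psi}=\ip{s(0)}{v}+\ip{w}{qu}+\ip{w}{qw}\,.
\]
Both $\ip{w}{qu}=-\ip{w}{(H_0-\lambda)w}$ and $\ip{w}{qw}$ are real. Finally,
$s(0)=(A+Pq_0)v-iv$, so that $\im\ip{s(0)}{v}=1$. This proves (c).

\step{3} $d\mu_{\rm ac}/d\lambda>0$ almost everywhere on $J$.

\medskip
Let $\lambda\in J$ satisfy \eqref{eq:good}, and apply Lemma~\ref{lem:cutoff} to
the sequence $\psi$ from Step 2. We expand $\chi_Nf$ in the basis
$\delta_{n,j}$. Then (b), the Cauchy--Schwarz inequality, and \eqref{eq:ward}
yield
\[
a_N=\frac1N\,\|G\chi_Nf\|^2
\le\frac{\|g\|^2}{N}\sum_{n,j}b_n^2\,\|G\delta_{n,j}\|^2
=\|g\|^2\,\im F_\mu(\lambda+i/N)\,.
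\]
Suppose that $\im F_\mu(\lambda+i/N)\to0$. Then $a_N\to0$. By (c) the left side
of \eqref{eq:key} tends to $1$, whereas by (a) its right side tends to $0$
along a subsequence. This is impossible. The claim now follows from Step 1 and
\eqref{eq:ae}.

\medskip
The measure $\mu_{\rm ac}=\sum_{n,j}b_n^2\,(\mu_{n,j})_{\rm ac}$ is carried by
the closed set $\sigma_{\rm ac}(H)$. Hence Step 3 implies
$J\subseteq\sigma_{\rm ac}(H)$.\qed

\section*{Appendix: Weaker assumptions on the potential}

Gonz\'alez and Sadel~\cite{GS} drop (i) and (ii) and assume only that the $q_n$
are independent with
\begin{equation}\label{eq:weaker}
\sum_n\big(\|\E[q_n]\|+\E[\|q_n\|^2]\big)<\infty\,.
\end{equation}
The proofs above give Theorems~\ref{thm:pure} and~\ref{thm:all} in this
generality as well.

Suppose first that (ii) still holds. Assumption (i) was used only for the last
term in \eqref{eq:square}. The mean of that term is now at most
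$6\kappa^{-1}\|\E[q_n]\|\,\E[Q_n^2]$. By \eqref{eq:weaker},
Lemma~\ref{lem:moment} remains true, and so do both theorems.

To remove (ii) we truncate, as in~\cite{GS}. Let $q_n':=q_n$ if $\|q_n\|\le K$
and $q_n':=0$ otherwise. Then
$\|\E[q_n']\|\le\|\E[q_n]\|+K^{-1}\E[\|q_n\|^2]$, so $q'$ satisfies (ii) and
\eqref{eq:weaker}, and both theorems apply to it. The probability that
$q'\ne q$ is at most $K^{-2}\sum_n\E[\|q_n\|^2]$, which tends to zero as
$K\to\infty$.

\end{document}
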